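\documentclass{llncs}

\usepackage{a4wide}
\usepackage{amssymb,amsmath}
\usepackage[utf8]{inputenc}

\newtheorem{lemm}{Lemma}
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}

\newcommand*\w{\omega}
\newcommand*\ck{\omega_1^{\mathrm{CK}}}
\newcommand*\G{\mathcal G}
\newcommand*\tto{\twoheadrightarrow}
\newcommand*\cI{\mathsf I}
\newcommand*\cA{\mathsf A}
\newcommand*\cB{\mathsf B}
\newcommand*\cF{\mathsf F}
\newcommand*\fork{\mathsf{fork}}
\newcommand*\call[1]{\langle #1\rangle}
\newcommand*\proc[2]{\{#1\mapsto #2\}}
\newcommand*\num[1]{\overline{#1}}

\title{Ordinals as reduction graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We determine which linear orders occur as the $\beta$-reduction graph
of a $\lambda$-term. In particular, the ordinals that occur are exactly
the non-zero computable ones, which answers Problem~45 of the RTA list
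of open problems. The terms are built from covering graphs. We also
show that a limit can only be approached inside an argument about to
be erased, and deduce that $\w^n$ is the greatest ordinal obtained with
out-degree at most $n$.
\end{abstract}

The reducts of a $\lambda$-term form a directed graph, whose arcs are
the $\beta$-steps. These reduction graphs were studied by Venturini
Zilli \cite{vz84}, and some of them become ordinals once their arcs are
closed under transitivity. With $\Delta=\lambda z.zzz$, the term
$\Delta\Delta$ gives $\w$, and $(\lambda x.y)(\Delta\Delta)$ gives
$\w+1$. In 1991 she asked which ordinals can be obtained. The question
is Problem~45 of the RTA list of open problems \cite{rta}, which records
that the ordinals below $\varepsilon_0$ can.

The universality of the $\lambda$-calculus does not settle the matter,
because no reduction strategy may be chosen. Every redex of every
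reduct has to be accounted for, and any two reducts must be comparable.
Two independent redexes are in general enough to break this condition.
Moreover, a term has finitely many redexes, so the order has to be
generated by a graph in which finitely many arcs leave each vertex.

Such graphs were built by Braud \cite{braud} for another purpose, the
study of ordinals in the pushdown hierarchy. His \emph{covering graph}
of an ordinal below $\varepsilon_0$ has finite out-degree, generates the
order, and has no crossing arcs. The last property is the one we
exploit. The arcs passing over a given point are nested, so they can be
stored as nested redexes, each of which erases all those inside it.

Section~\ref{def} gives a necessary condition for a linear order to be
a reduction graph: it has a least element, and a computable copy in
which every element but the greatest has a computable successor.
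Section~\ref{covering} provides a covering graph for every infinite
order of this kind, and Section~\ref{terms} turns it into a term. The
condition is therefore sufficient (Theorem~\ref{linear}), and the
ordinals obtained are exactly the non-zero ones below the
Church--Kleene ordinal $\ck$ (Theorem~\ref{ordinals}).
Section~\ref{strict} shows that the nested erasing redexes cannot be
avoided, which gives a sharp bound in terms of out-degree. The longer
proofs are in the appendix.

Other questions on the shape of reduction graphs were solved by
Intrigila and Laurenzi \cite{il00}. Orders attached to reduction graphs
are also the subject of Intrigila and Venturini Zilli \cite{ivz99}; we
could not consult that paper, and take the state of the problem from
\cite{rta}. Our programming technique combines continuation passing
\cite{plotkin}, Scott's numerals, and the folklore device of blocking a
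redex with a variable. It is close to the encoding of Dal Lago and
Accattoli \cite{dla}, which is deterministic when reduction under
abstractions is forbidden. For comparison, the ordinals of the pushdown
hierarchy do stop at $\varepsilon_0$ \cite{bc10}.

\section{Definitions}
\label{def}

\subsection{Terms}

We use the untyped $\lambda$-calculus, with terms taken up to renaming
of bound variables; see \cite{barendregt}. One step of
$\beta$-reduction, at any position, is written $\to$. Its transitive
closure is $\to^+$, and its reflexive and transitive closure is $\tto$.
A redex $(\lambda v.P)Q$ is \emph{vacuous} if $v$ is not free in $P$.
We fix the terms
\[
\cI=\lambda t.t,\qquad \cA=\lambda uv.u,\qquad \cB=\lambda uv.v .
\]

The \emph{reduction graph} $\G(M)$ has vertices $\{N\mid M\tto N\}$ and
arcs $\to$. Its \emph{out-degree} is the supremum of the numbers of
distinct one-step reducts of its vertices. The term $M$
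\emph{represents} a linear order $L$ if
\[
(\G(M),\to^+)\simeq(L,<).
\]
In that case $\G(M)$ is \emph{acyclic}: no vertex satisfies $N\to^+N$.

Two other orders are attached to any term $M$. The \emph{condensed
graph} is the partial order obtained from $(\G(M),\tto)$ by identifying
terms that reduce to each other. For finite or infinite reductions
$\rho,\rho'$ starting from $M$, let $\rho\leq\rho'$ if each term of
$\rho$ reduces to a term of $\rho'$. The partial order induced by this
preorder is the \emph{spectrum} of $M$.

\subsection{Orders}

A linear order is \emph{computable} if it has a copy on a decidable set
of integers with a decidable order relation. The computable ordinals
are those below $\ck$ \cite{ashknight}. We write $\w^*$ for the reverse
of $\w$, $\zeta$ for the order of $\mathbb Z$, and $L\cdot K$ for the
order obtained by replacing each point of $K$ by a copy of $L$.

We call a linear order \emph{stepwise computable} if
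\begin{itemize}
\item it has a least element,
\item each element $x$ which is not the greatest has an immediate
  successor $x^+$,
\item it has a computable copy in which the partial function
  $x\mapsto x^+$ is computable.
\end{itemize}

\begin{lemm}
\label{necessary}
A linear order represented by a term is stepwise computable.
\end{lemm}

\begin{proof}
Let $M$ represent $L$. It is the least vertex of $\G(M)$. Given distinct
vertices $N,N'$, exactly one of $N\tto N'$ and $N'\tto N$ holds, and a
search finds which. If $N$ is not the greatest vertex, its one-step
reducts different from $N$ form a finite non-empty set, and every
vertex above $N$ is a reduct of one of them. The least of them is thus
$N^+$, and it can be computed. If $\G(M)$ is infinite, we transport the
order to $\mathbb N$ along a computable enumeration of the vertices
without repetition. The finite case is trivial.
\qed\end{proof}

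The proof also works if loops $N\to N$ are allowed and ignored, so our
classification does not depend on this convention.

Two elements of an order are in the same \emph{block} if there are
finitely many elements between them. A term will need several steps to
move from a point to its successor. The next lemma says when this is
harmless.

\begin{lemm}
\label{inflate}
Let $f:L'\to L$ be a non-decreasing surjection between linear orders,
with finite fibres. If all blocks of $L$ are infinite, then
$L'\simeq L$.
\end{lemm}

\begin{proof}
The order $L$ is the ordered sum of its blocks, and $L'$ is the sum of
their preimages. An infinite block has type $\w$, $\w^*$ or $\zeta$.
These types do not change when each point is replaced by a finite
non-empty chain.
\qed\end{proof}

\section{Covering graphs}
\label{covering}

The covering graphs of \cite{braud} are defined from the Cantor normal
form. We obtain graphs with the same properties by cutting the order
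repeatedly in two, as in the classical description of countable orders
by frontiers of trees \cite{courcelle}.

In this section $L$ is an infinite stepwise computable order, given by
a copy on $\mathbb N$ with computable successor. Its order is written
$<_L$. We add a point $\infty$ above $L$, and put $x^+=\infty$ if $x$ is
the greatest element of $L$.

\subsection{The tree of intervals}

A \emph{tree} is a non-empty prefix-closed set $T\subseteq\{0,1\}^*$ in
which each node $w$ is either a \emph{leaf}, or is \emph{internal} and
has both children $w0$ and $w1$. We write $\sqsubseteq$ for the prefix
order. In the lexicographic order, $w<_{lex}w'$ if $w$ is a proper
prefix of $w'$, or if $u0\sqsubseteq w$ and $u1\sqsubseteq w'$ for some
$u$.

We define a tree $T_L$ together with a non-empty interval
$L_w=[a_w,b_w)$ of $L$ for each node. At the root, $L_\varepsilon=L$ and
$b_\varepsilon=\infty$. If $b_w=a_w^+$, then $w$ is a leaf. Otherwise
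let $c_w$ be the smallest \emph{integer} such that $a_w<_Lc_w<_Lb_w$,
and put
\[
L_{w0}=[a_w,c_w),\qquad L_{w1}=[c_w,b_w).
\]
The tree $T_L$ is decidable, because the successor function tells us
whether the search for $c_w$ will succeed.

\subsection{The covering relation}

For $x,y\in L$, let $x\prec y$ if $[x,y)$ is one of the intervals $L_w$.
This relation is the \emph{covering graph} of $L$.

For instance, present $\w\cdot2$ by giving the code $2j$ to $j$ and the
code $2j+1$ to $\w+j$. The first cut is at $\w$, and
$L_{01^j}=[j,\w)$. Besides the successor arcs, we get $j\prec\w$ for
each finite $j$.

\begin{lemm}
\label{cover}
\begin{enumerate}
\item The map $w\mapsto a_w$ is a non-decreasing surjection from
  $(T_L,<_{lex})$ to $L$, with finite fibres.
\item Finitely many $\prec$-arcs leave each point, and the transitive
  closure of $\prec$ is $<_L$. Arcs do not cross: if $x\prec y$,
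  $x'\prec y'$ and $x<_Lx'<_Ly$, then $y'\leq_Ly$.
\end{enumerate}
\end{lemm}

The second item is the counterpart of Lemmas 1 to 3 of \cite{braud}.
The first is the form in which we use it. The arcs that span an interval
$L_w$ lead to the points $c_u$ with $u0\sqsubseteq w$, and our term will
hold one pending redex for each such $u$.

\section{The $\lambda$-terms}
\label{terms}

We first show how to compute with a single redex at a time. We then add
one operation that creates two nested redexes, and use it to run
through a tree.

\subsection{Computing with one redex}

A closed normal term is an abstraction. Hence a term $V_0V_1\dots V_m$,
with $m\geq1$ and all $V_i$ closed and normal, has exactly one redex. We
say that it is a \emph{call} if moreover $V_m=\cI$. We write
$M\Rightarrow N$ if there is a non-empty reduction from $M$ to $N$ all
of whose terms, except possibly the last, are calls.

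A term is \emph{inert} if it is normal and no free variable occurs as
the left side of an application. Variables and closed normal terms are
inert. Substituting closed normal terms for free variables of an inert
term creates no redex, and gives an inert term. For inert
$V_0,\dots,V_m$ and $k,m\geq0$, we define
\begin{align*}
V_0\call{V_1,\dots,V_m}&:=V_0V_1\dots V_m\cI,\\
\proc{x_1,\dots,x_k}{V_0\call{V_1,\dots,V_m}}
 &:=\lambda x_1\dots x_k\,t.\;t\,V_0V_1\dots V_m\cI,
\end{align*}
where $t$ is fresh. The second term is called a \emph{procedure}. It is
inert, since all the $V_i$, including $V_0$, are arguments of $t$.
Procedures can therefore be nested.

\begin{lemm}
\label{procedure}
If $W=\proc{x_1,\dots,x_k}{V_0\call{V_1,\dots,V_m}}$ is closed and
$U_1,\dots,U_k$ are closed and normal, then
$W\call{U_1,\dots,U_k}\Rightarrow V_0'\call{V_1',\dots,V_m'}$, where
$V_i'=V_i[x_1:=U_1,\dots,x_k:=U_k]$.
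\end{lemm}

\begin{proof}
After $j\leq k$ steps, we have a closed procedure applied to
$U_{j+1},\dots,U_k,\cI$. This is a call. The next step gives the call
$\cI V_0'\dots V_m'\cI$, and one more step gives the result.
\qed\end{proof}

For an inert $V$, let $S(V)=\proc{z,s}{s\call V}$ with $z,s$ fresh. The
numerals are $\num0=\proc{z,s}{z\call{}}$ and $\num{n+1}=S(\num n)$.
They are closed, normal and pairwise distinct. For closed normal $U,V$,
Lemma~\ref{procedure} gives
\begin{equation}
\label{test}
\num0\call{U,V}\Rightarrow U\call{},\qquad
\num{n+1}\call{U,V}\Rightarrow V\call{\num n}.
\end{equation}
This is enough to simulate register machines.

\begin{lemm}
\label{compute}
From a program for a total function $f:\mathbb N\to\mathbb N$, one can
compute a closed normal term $\hat f$ such that
$\hat f\call{\num n,U}\Rightarrow U\call{\num{f(n)}}$ for all $n$ and
all closed normal $U$.
\end{lemm}

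\subsection{Building reduction graphs}

Given closed normal terms $U$ and $V$, we want to run $U\cI$ inside the
argument of a vacuous redex whose contraction starts $V\cI$. Unblocking
the two parts separately would produce incomparable reducts. We
therefore create both redexes in the same step, from two copies of one
abstraction. Let
\[
\cF=\lambda z.\,z\,(z\,\cI\,\cA)\,\cB,\qquad
\fork=\lambda uvt.\;t\,\cF\,(\lambda ds.\,s\,u\,v\,\cI).
\]
Both terms are closed and normal. With $E=\lambda s.\,sUV\cI$ and
$D=\lambda d.E$, we have for any term $X$
\begin{align}
\fork\call{U,V}&\Rightarrow\cI\,\cF D\to\cF D\to D\,(D\,\cI\,\cA)\,\cB,
 \label{forking}\\
D\,\cI\,\cA&\to E\,\cA\to\cA\,UV\cI\Rightarrow U\cI,\label{left}\\
D\,X\,\cB&\to E\,\cB\to\cB\,UV\cI\Rightarrow V\cI.\label{right}
\end{align}
A \emph{frame} is a term $W\,X\,\cB$ in which $W$ is an abstraction.

Now fix a decidable tree $T$. Let $n_w$ be the integer with binary
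expansion $1w$. Let $\chi(n)=1$ if $n=n_w$ for an internal node $w$, and
$\chi(n)=0$ otherwise. Let $f_0(n)=2n$ and $f_1(n)=2n+1$. We define an
inert term $H$, with free variables $r$ and $x$, and closed normal
terms $R$ and $P_w$:
\begin{align*}
H&=\proc{y'}{\hat f_0\call{x,\proc{x_0}{\hat f_1\call{x,
 \proc{x_1}{\fork\call{\proc{}{r\call{r,x_0}},
 \proc{}{r\call{r,x_1}}}}}}}},\\
R&=\proc{r,x}{\hat\chi\call{x,\proc{y}{y\call{\cI,H}}}},\\
P_w&=\proc{}{R\call{R,\num{n_w}}}.
\end{align*}
By (\ref{test}) and Lemmas \ref{procedure} and \ref{compute},
\begin{equation}
\label{node}
P_w\cI\Rightarrow
\begin{cases}
\cI&\text{if $w$ is a leaf,}\\
\fork\call{P_{w0},P_{w1}}&\text{if $w$ is internal.}
\end{cases}
\end{equation}
For an internal node $u$, let $E_u$ and $D_u$ be the terms $E$ and $D$
for $U=P_{u0}$ and $V=P_{u1}$. The term $D_u$ determines $u$, since
numerals are distinct. Each node receives a starting term:
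\[
M_\varepsilon=P_\varepsilon\cI,\qquad M_{u0}=D_u\cI\,\cA,\qquad
M_{u1}=E_u\cB .
\]

The \emph{segment} of $w$ is the reduction
$M_w=N_{w,0}\to N_{w,1}\to\cdots$ given by
(\ref{forking})--(\ref{node}). It goes through $P_w\cI$, and stops at
$\cF D_w$ if $w$ is internal and at $\cI$ if $w$ is a leaf. Segments
have the following properties.
\begin{description}
\item[(S1)] Each term of a segment has at most one redex, and is not a
  frame.
\item[(S2)] The segment of an internal node $w$ is finite, and its last
  term reduces in one step to the frame $D_wM_{w0}\cB$. The segment of
  a leaf is a maximal reduction.
\item[(S3)] The terms of a segment are pairwise distinct.
\end{description}
Indeed, apart from calls, the only terms that occur are $\cI$ and terms
$\cI\,\cF D$, $\cF D$, $D\,\cI\,\cA$, $E\,\cA$ and $E\,\cB$. Only the
last has $\cB$ as last argument, and it has a single argument. This
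gives (S1), and (S2) follows from (\ref{forking}) and (\ref{node}). A
repetition in a segment would make the only reduction from $M_w$
ultimately periodic, so that it would never meet a frame or a normal
form. This gives (S3).

Let $T^\sharp$ be the set of pairs $(w,i)$ for which $N_{w,i}$ is
defined, ordered first by $<_{lex}$ and then by $i$. To $(w,i)$
corresponds the reduct
\[
D_{u_1}\bigl(D_{u_2}(\cdots(D_{u_k}N_{w,i}\,\cB)\cdots)\,\cB\bigr)\,\cB,
\]
where $u_1,\dots,u_k$ are the nodes $u$ such that $u0\sqsubseteq w$, by
increasing length. From there one can take a step in $N_{w,i}$, or
contract the redex of some $D_{u_j}$ and jump to $(u_j1,0)$. Nothing
else can happen.

\begin{lemm}
\label{graph}
The term $M_\varepsilon$ represents $T^\sharp$. If $w$ contains $k$
letters $0$, the reduct corresponding to $(w,i)$ has at most $k+1$
redexes.
\end{lemm}

\subsection{Classification}

It remains to apply this construction to the tree of intervals.

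\begin{theo}
\label{linear}
A linear order is represented by a $\lambda$-term if and only if it is
stepwise computable. The term can be chosen closed.
\end{theo}

\begin{proof}
One direction is Lemma~\ref{necessary}. Let $L$ be stepwise computable,
and suppose first that all its blocks are infinite. By
Lemma~\ref{graph}, a closed term represents $T_L^\sharp$. Segments are
finite, so by Lemma~\ref{cover} the map $(w,i)\mapsto a_w$ is a
non-decreasing surjection from $T_L^\sharp$ to $L$ with finite fibres.
Lemma~\ref{inflate} gives $T_L^\sharp\simeq L$.

Suppose now that some block is finite, of size $k$. Its last element has
no immediate successor, so it is the greatest element of $L$. Thus
$L=L'+k$, where $L'$ is either empty, or stepwise computable with all
blocks infinite. The term $\cI\,\cI\cdots\cI$ with $k$ copies of $\cI$
represents $k$, which deals with the first case. In the second, let $M'$
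be a closed term representing $L'$, and consider
$\cB\,M'\,\cI\cdots\cI$ with $k-1$ copies of $\cI$. A step either takes
place in the first argument of $\cB$, or erases it and gives the above
term for $k$. The reducts before and after this erasure are distinct,
since their heads are $\cB$ and $\cI$ respectively. So the term
represents $L'+k$.
\qed\end{proof}

The terms of this proof have the same graphs for $\beta\eta$-reduction.
Indeed, none of their abstractions has the form $\lambda x.Nx$, and this
is preserved because all steps take place outside abstractions and
substitute closed terms.

We can now answer the question of Venturini Zilli.

\begin{theo}
\label{ordinals}
For an ordinal $\alpha$, the following are equivalent:
\begin{enumerate}
\item $\alpha$ is represented by a $\lambda$-term;
\item $\alpha$ is isomorphic to the condensed graph of a $\lambda$-term;
\item $0<\alpha<\ck$.
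\end{enumerate}
The ordinals isomorphic to spectra of $\lambda$-terms are the successor
ordinals below $\ck$.
\end{theo}

\begin{proof}
Clearly 1 implies 2. A condensed graph is non-empty, and choosing the
term with least code in each class gives an arithmetical copy of it. By
Spector's theorem \cite{spector}, every hyperarithmetical well-order has
type below $\ck$. So 2 implies 3. If 3 holds, write
$\alpha=\w\cdot\beta+k$ with $k$ finite. The ordinal $\beta\leq\alpha$
is computable, and a computable copy of $\beta$ gives a copy of $\alpha$
with computable successor. Theorem~\ref{linear} then gives 1.

Finite reductions embed the condensed graph in the spectrum. If the
spectrum is well-ordered, the condensed graph is therefore an ordinal
$\alpha$. Whenever the condensed graph is an ordinal $\alpha$, the class
of a reduction is determined by the initial segment of $\alpha$ in which
it is cofinal. Every non-empty initial segment arises, since $\alpha$ is
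countable. The spectrum thus has type $\alpha$ if $\alpha$ is finite,
and $\alpha+1$ otherwise. The last claim follows.
\qed\end{proof}

Outside well-orders, the computability of the successor is a real
restriction. By a theorem of Feiner in relativized form, some order $K$
has a $\mathbf0''$-computable copy and no $\mathbf0'$-computable copy.
By a theorem of Watnick, $\zeta\cdot K$ is computable whenever $K$ has a
$\mathbf0''$-computable copy; see \cite{downey} for both results. So
$\w+\zeta\cdot K$ is computable, has a least element, and each of its
elements has a successor. Yet no term represents it. Otherwise, being in
the same block would be computably enumerable in some computable copy,
and the order $1+K$ of the blocks would have a $\mathbf0'$-computable
copy.

The construction is effective, which locates two decision problems.

\begin{coro}
The set of terms that represent an ordinal is $\Pi^1_1$-complete. The
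set of pairs $(M,M')$ such that $(\G(M),\to^+)\simeq(\G(M'),\to^+)$ is
$\Sigma^1_1$-complete.
\end{coro}

\begin{proof}
The upper bounds hold because $\to^+$ is computably enumerable. There
is a uniformly computable sequence $(K_e)$ of linear orders for which
being a well-order is $\Pi^1_1$-complete and isomorphism is
$\Sigma^1_1$-complete \cite{ashknight,gk}. The orders $\w\cdot(1+K_e)$
have only infinite blocks, and their least element, order and successor
are computable uniformly in $e$. We can therefore compute from $e$ a
term representing $\w\cdot(1+K_e)$. This order is a well-order if and
only if $K_e$ is, and it determines $K_e$ through the order of its
blocks.
\qed\end{proof}

\section{Strictness of the out-degree hierarchy}
\label{strict}

In \cite{braud}, covering graphs of out-degree $n$ reach a tower of
$\w$ of height $n$. Our graphs have more arcs, because a jump remains
available until it is taken or erased. In this section we show that all
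terms behave in this way near a limit. The main step is the following
lemma.

\begin{lemm}
\label{confine}
Let $X_0\to X_1\to\cdots$ be an infinite reduction with $\G(X_0)$
acyclic. Let $C$ be a context with one hole, and $P$ a term in which $v$
is not free. If infinitely many $X_t$ have the form
$C[(\lambda v.P)Q]$, with $Q$ depending on $t$, then all but finitely
many do.
\end{lemm}

A \emph{limit} of a linear order is an element which is not the least
and has no immediate predecessor.

\begin{theo}
\label{limit}
Let $M$ represent a linear order, and let $Y$ be a limit of $\G(M)$.
There are a decomposition $Y=C[P]$ and a vertex $Z<Y$ such that every
vertex in $[Z,Y)$ has the form $C[(\lambda v.P)Q]$, with $v$ not free in
$P$. In particular, all these vertices reduce to $Y$ in one step.
\end{theo}

\begin{proof}
Every vertex below $Y$ has a path to $Y$, so the vertices $X$ with
$X\to Y$ are cofinal below $Y$. Measure terms by the number of nodes of
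their syntax trees. If $x$ is free in $P'$, then
\[
|(\lambda x.P')Q|=|P'|+|Q|+2\leq|P'[x:=Q]|+3 .
\]
All free variables of a vertex are free in $M$. Hence only finitely many
vertices reduce to $Y$ by contracting a non-vacuous redex. Since $Y$ is
a limit and has finitely many positions, there is a position at which
cofinally many vertices reduce to $Y$ by contracting a vacuous redex.
It gives a decomposition $Y=C[P]$, and these vertices have the stated
form.

If the vertices not of this form were also cofinal below $Y$, some
infinite reduction would pass alternately through vertices of both
kinds. This contradicts Lemma~\ref{confine}.
\qed\end{proof}

Recall that in a $\lambda I$-term every abstraction binds at least one
occurrence of its variable. The reducts of such a term are
$\lambda I$-terms, so they have no vacuous redex and no limit can occur.
With the terms $\cI\cdots\cI$ and $\Delta\Delta$, this gives the answer
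for the $\lambda I$-calculus.

\begin{coro}
An ordinal $\alpha$ is represented by a $\lambda I$-term if and only if
$0<\alpha\leq\w$.
\end{coro}

Applying Theorem~\ref{limit} to nested limits gives the bound on the
out-degree.

\begin{theo}
\label{degree}
For $n\geq1$, the greatest ordinal represented by a term whose graph has
out-degree at most $n$ is $\w^n$.
\end{theo}

\begin{proof}
Let $M$ represent an ordinal greater than $\w^n$, and identify vertices
with ordinals. For $j=n,\dots,0$ we choose $\delta_j$, and put
$\gamma_j=\delta_j+\w^j$, in such a way that each vertex of
$[\delta_j,\gamma_j)$ has arcs to $\gamma_{j+1},\dots,\gamma_n$. Start
with $\delta_n=0$. If $j\geq1$, then $\gamma_j$ is a limit. By
Theorem~\ref{limit}, there is an integer $m$ such that all vertices of
$[\delta_j+\w^{j-1}\cdot m,\gamma_j)$ have an arc to $\gamma_j$. Take
$\delta_{j-1}=\delta_j+\w^{j-1}\cdot m$, so that
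$\gamma_{j-1}<\gamma_j$. In the end $\delta_0$ has arcs to
$\gamma_1,\dots,\gamma_n$, and also to its successor $\gamma_0$. The
out-degree is at least $n+1$.

To represent $\w^n$, take the tree whose internal nodes are the words
with fewer than $n-1$ letters $0$. In the definition of $R$, replace
$y\call{\cI,H}$ by $y\call{J,H}$, where $J=\lambda t.\,t\Delta\Delta\cI$.
The segment of a leaf now continues forever with the calls
\[
J\cI\to\cI\Delta\Delta\cI\to\Delta\Delta\cI\to\Delta\Delta\Delta\cI\to\cdots
\]
Their sizes are unbounded, so the segment has no repetition. Properties
(S1)--(S3) still hold, and the proof of Lemma~\ref{graph} uses nothing
else about segments. Each reduct thus has at most $n$ redexes. By
induction on $j$, if $w$ has $n-1-j$ letters $0$, the pairs $(w',i)$
with $w\sqsubseteq w'$ have order type $\w^{j+1}$. Indeed, for $j=0$
they form one infinite segment. For $j>0$ they form an $\w$-sum, along
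the nodes $w1^m$, of finite chains each followed by $\w^j$. At the root
we obtain $\w^n$.
\qed\end{proof}

In particular, a term representing an ordinal $\alpha\geq\w^\w$ has
reducts with arbitrarily many redexes.

\section{Perspectives}

The linear orders represented by $\lambda$-terms are the stepwise
computable ones, and for ordinals the answer does not change when cycles
are collapsed. For other linear orders, condensed graphs remain to be
classified. They need not be locally finite \cite{il00}, so the proof of
Lemma~\ref{necessary} does not apply to them. We do not know whether the
non-negative rationals form a condensed graph.

The same question can be asked for partial orders. A condensed graph has
a least element, is directed by the Church--Rosser theorem, and is the
quotient of a computably enumerable preorder. Frames only produce
comparable reducts, so another construction would be needed to find out
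how far these conditions are from being sufficient.

Finally, our procedures rely on abstraction to block redexes. In
combinatory logic, the rule $\mathsf Sxyz\to xz(yz)$ tends to create two
independent redexes at once. We leave open which ordinals are
represented over the basis $\mathsf S,\mathsf K$.

\appendix

\section{Proofs}

\subsection{Proof of Lemma \ref{cover}}

\begin{proof}
If $w\sqsubseteq w'$, then $a_{w'}\in L_w$, so $a_w\leq_La_{w'}$. If
$u0\sqsubseteq w$ and $u1\sqsubseteq w'$, then $a_w<_Lc_u\leq_La_{w'}$.
The map is therefore non-decreasing.

Fix $x\in L$. The nodes $w$ with $x\in L_w$ form a branch of $T_L$. The
integers $c_w$ strictly increase along this branch, because the
candidates for $c_{w0}$ and $c_{w1}$ are candidates for $c_w$ other than
$c_w$ itself. Let $w$ be an internal node of the branch. If $x\neq a_w$,
then $x$ is a candidate for $c_w$. If $x=a_w$, then $x^+$ belongs to $L$
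and is a candidate. So the integers $c_w$ are bounded and the branch is
finite. It ends at a leaf whose interval is $\{x\}$. The fibre of $x$
contains this leaf and is included in the branch. This proves the first
item, and shows that finitely many arcs leave $x$.

Let $x<_Ly$. The nodes of the branches of $x$ and $y$, together with
their children, form a finite tree. The intervals at its leaves
partition $L$ and include $\{x\}$ and $\{y\}$. Hence $[x,y)$ is a finite
union of consecutive intervals $L_w$, which gives a $\prec$-path from
$x$ to $y$. Conversely, $\prec$ is included in $<_L$.

Finally, two intervals $L_w$ are disjoint or nested. Under the
hypotheses of the last claim, $[x',y')$ meets $[x,y)$ and does not
contain $x$. It is thus included in $[x,y)$, and $y'\leq_Ly$.
\qed\end{proof}

\subsection{Proof of Lemma \ref{compute}}

\begin{proof}
Take a register machine computing $f$ \cite{minsky}, with instructions
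$1,\dots,m$ and registers $1,\dots,k$. It starts at instruction $1$ with
the input in register $1$ and zero in the others, and halts with the
output in register $1$. Let $\mathbf q=q_1,\dots,q_m$ and
$\mathbf x=x_1,\dots,x_k$ be lists of variables. Write
$\mathbf x[i:V]$ for the list $\mathbf x$ with $V$ in place of $x_i$.
Instruction $j$ is translated into a closed procedure $Q_j$.
\begin{itemize}
\item For ``increment register $i$ and go to $l$'',
\[
Q_j=\proc{\mathbf q,\mathbf x,c}{q_l\call{\mathbf q,\mathbf x[i:S(x_i)],c}}.
\]
\item For ``if register $i$ is zero go to $l$, otherwise decrement it
and go to $l'$'',
\[
Q_j=\proc{\mathbf q,\mathbf x,c}{x_i\call{
 \proc{}{q_l\call{\mathbf q,\mathbf x,c}},\,
 \proc{y}{q_{l'}\call{\mathbf q,\mathbf x[i:y],c}}}}.
\]
\item For ``halt'', $Q_j=\proc{\mathbf q,\mathbf x,c}{c\call{x_1}}$.
\end{itemize}
The configuration with instruction $j$ and register values
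$n_1,\dots,n_k$ is coded by the call
\[
Q_j\call{Q_1,\dots,Q_m,\num{n_1},\dots,\num{n_k},U}.
\]
By Lemma~\ref{procedure} and (\ref{test}), the code of a non-halting
configuration is related by $\Rightarrow$ to the code of the next one.
The code of a halting configuration is related by $\Rightarrow$ to
$U\call{\num{n_1}}$. It suffices to take
$\hat f=\proc{x,c}{Q_1\call{Q_1,\dots,Q_m,x,\num0,\dots,\num0,c}}$.
\qed\end{proof}

\subsection{Proof of Lemma \ref{graph}}

\begin{proof}
Define contexts by $C_\varepsilon=[\;]$, $C_{u0}=C_u[D_u[\;]\,\cB]$ and
$C_{u1}=C_u$. The reduct corresponding to $(w,i)$ is
$\theta(w,i)=C_w[N_{w,i}]$. In particular
$\theta(\varepsilon,0)=M_\varepsilon$.

We first list the arcs. The terms $D_u$ and $\cB$ are closed and normal,
and the hole of a non-trivial $C_w$ is in argument position. The redexes
of $\theta(w,i)$ are therefore one vacuous redex with function $D_u$ for
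each $u$ such that $u0\sqsubseteq w$, and the redex of $N_{w,i}$ if
there is one. With (S1), this gives the bound on their number.
\begin{enumerate}
\item Contracting the redex of $D_u$ gives
  $C_u[E_u\cB]=\theta(u1,0)$.
\item Contracting the redex of $N_{w,i}$ gives $\theta(w,i+1)$, if
  $N_{w,i}$ is not the last term of its segment.
\item If $N_{w,i}$ is the last term and has a redex, then by (S2) the
  node $w$ is internal, and we get $C_w[D_wM_{w0}\cB]=\theta(w0,0)$.
\end{enumerate}
So every one-step reduct of $\theta(p)$ is $\theta(p')$ for some $p'>p$.

Conversely, we show that $p<p'$ implies $\theta(p)\to^+\theta(p')$. From
$(w,i)$, steps of the second kind reach all later pairs with the same
$w$. If $w$ is internal, a step of the third kind then reaches $(w0,0)$,
and a further step of the first kind reaches $(w1,0)$. By induction we
reach every $(w',i')$ such that $w$ is a proper prefix of $w'$. In the
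remaining case $u0\sqsubseteq w$ and $u1\sqsubseteq w'$ for some $u$. A
step of the first kind leads to $(u1,0)$, and we continue as before.

It remains to prove that $\theta$ is injective. Starting from
$\theta(w,i)$, replace a frame $W\,X\,\cB$ by $X$ as long as the whole
term is a frame. By (S1), this process stops exactly at $N_{w,i}$. The
abstractions $W$ met on the way are the $D_u$ with $u0\sqsubseteq w$,
and each determines its node $u$. Suppose then that
$\theta(w,i)=\theta(w',i')$. We get $N_{w,i}=N_{w',i'}$, and $w,w'$ have
the same prefixes ending with $0$. So one of $w,w'$ is a prefix of the
other.

Follow the only reduction from $N_{w,i}$ until it meets a frame. By (S1)
and (S2), this happens if and only if $w$ is internal, and the first
frame is then $D_wM_{w0}\cB$. The same holds for $w'$. Either both nodes
are internal and $D_w=D_{w'}$, or both are leaves and one is a prefix of
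the other. In both cases $w=w'$, and $i=i'$ by (S3).

Thus $\theta$ is an isomorphism from $(T^\sharp,<)$ to
$(\G(M_\varepsilon),\to^+)$.
\qed\end{proof}

\subsection{Proof of Lemma \ref{confine}}

We use the finite developments theorem \cite[Section 11.2]{barendregt}.
If $\mathcal U$ is a set of redexes of $X$, then contracting residuals
of $\mathcal U$ in any order terminates, and always gives the same term
$X/\mathcal U$.

Residuals of vacuous redexes are vacuous. If all members of $\mathcal U$
are vacuous, their development copies nothing. A redex outside
$\mathcal U$ then has no residual in $X/\mathcal U$ if it lies in the
argument of a member of $\mathcal U$, and exactly one otherwise.

Let $\mathcal V(X)$ be the set of all vacuous redexes of $X$, and let
$X^\circ=X/\mathcal V(X)$. A redex is \emph{dead} if it lies in the
argument of a vacuous redex, and \emph{live} otherwise. A dead redex
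lies in the argument of a live vacuous redex, namely the outermost
vacuous redex whose argument contains it.

\begin{proof}
Consider a step $X\to X'$ contracting a redex $\rho$. Let
$\mathcal U\subseteq\mathcal V(X')$ be the set of residuals of
$\mathcal V(X)$. Developing $\mathcal V(X)\cup\{\rho\}$ in two ways, and
then developing $\mathcal V(X')$ starting with $\mathcal U$, we get
\begin{equation}
\label{project}
X^\circ\tto X'/\mathcal U\tto(X')^\circ .
\end{equation}
The first reduction is empty only if
\begin{description}
\item[(a)] $\rho$ is vacuous or dead.
\end{description}
The second is empty only if
\begin{description}
\item[(b)] each vacuous redex of $X'$ outside $\mathcal U$ lies in the
  argument of a member of $\mathcal U$.
\end{description}

When $X_t=C[(\lambda v.P)Q]$, the development of $\mathcal V(X_t)$ may
start with the displayed redex. So $X_t^\circ$ is obtained by developing
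a set of redexes of the fixed term $C[P]$, which leaves finitely many
possibilities. Some term therefore occurs infinitely often in
$X_0^\circ\tto X_1^\circ\tto\cdots$. All these terms belong to the
acyclic graph $\G(X_0)$. Hence, from some point on, both reductions in
(\ref{project}) are empty, and every step satisfies (a) and (b).

Consider such a step. By (b), the live vacuous redexes of $X'$ are the
members of $\mathcal U$ that are not in the argument of another member.
If $\rho$ is dead, the step takes place in the argument of a live
vacuous redex, and the live vacuous redexes of $X$ and $X'$ have the
same positions. If $\rho$ is live, it is vacuous by (a), and the number
of live vacuous redexes decreases by one. The second case can only occur
finitely often.

From some point on, all steps thus take place in the arguments of the
live vacuous redexes, and these arguments stay at fixed positions
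$h_1,\dots,h_m$. These positions are pairwise incomparable for the
prefix order, and none is the root.

We conclude by induction on the depth of the hole of $C$. Let $q$ be the
position of $Q$ in $C[(\lambda v.P)Q]$. Discard an initial part of the
reduction, so that the previous paragraph applies to all steps and the
first term has this form. If $h_j$ is incomparable with $q$, the subterm
at $h_j$ returns to its initial value infinitely often. By acyclicity,
no step takes place there. Two cases remain.
\begin{itemize}
\item No $h_j$ is a proper prefix of $q$. Then all steps take place at
  or below $q$, and all terms have the required form. This is
  necessarily the case when $C=[\;]$.
\item Some $h_j$ is a proper prefix of $q$. Then the other positions are
  incomparable with $q$, so all steps take place at or below $h_j$.
  Write $C=C_1[C_2]$, with the hole of $C_1$ at $h_j$. The subterms at
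  $h_j$ form an infinite reduction. Its first term has an acyclic graph,
  since a cycle could be put in the context $C_1$. Infinitely many of
  its terms have the form $C_2[(\lambda v.P)Q]$, and the hole of $C_2$
  is less deep than that of $C$. The induction hypothesis gives the
  result.\qed
\end{itemize}
\end{proof}

\end{document}
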